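\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\kappa}{\varkappa}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bL}{\mathbb L}
\newcommand{\kk}{\mathbf k}
\newcommand{\sT}{\mathsf T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Conn}{\mathcal{C}onn}
\newcommand{\Mon}{\mathcal{M}on}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
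\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Motivic classes of $q$-difference connections]{Motivic classes of $q$-difference connections and multiplicative Higgs bundles for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic zero and let $q$ be a non-zero scalar. We find the motivic classes of the moduli stacks of $q$-difference $G$-connections on the projective line that have arbitrary integral slopes and generic exponents at $0$ and $\infty$, and singularities of arbitrary types at finitely many other points. The case $q=1$ is that of multiplicative Higgs bundles. The answer is a finite sum over the Weyl group and over bases consisting of roots, and it is the same for all $q$ and all degrees. It is deduced from a trace formula for affine Hecke algebras. We also find the E-polynomials of the corresponding stacks of monodromy data on an elliptic curve and show that they specialize to these motivic classes, up to the order of the fundamental group of $[G,G]$.
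\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\kk$ be an algebraically closed field of characteristic zero. Fedorov, A.~Soibelman, and Y.~Soibelman \cite{FSS1,FSS2,FSS3} determined the motivic classes of moduli stacks of vector bundles with connections and of Higgs bundles on a curve, allowing regular singularities and generic irregular ones. Their formulas show that connections and Higgs bundles are counted by the same invariants. In this paper we solve the corresponding problem for $q$-difference equations
\begin{equation}\label{eq:qdiff}
 y(z)=A(z)\,y(qz)
\end{equation}
with integral slopes and generic exponents, and we do so for every connected reductive group.

The method used for differential equations is not available here. The connections on a fixed bundle form an affine space, whose dimension is controlled, through Serre duality, by the endomorphisms of the bundle. The matrices $A(z)$ with prescribed singularities form no such linear family. What replaces linearity is that an equation~\eqref{eq:qdiff} is a fixed point of a Hecke correspondence twisted by $z\mapsto qz$. Thus its moduli stack is counted by a trace, and we evaluate this trace in closed form.

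\subsection{Earlier work}\label{sect:History}
Stable Higgs bundles over finite fields were counted by Schiffmann \cite{Sch}, and parabolic ones by Mellit \cite{Mel1}. These results, like those of \cite{FSS1,FSS2,FSS3}, concern the general linear group. For other groups, explicit counts of Higgs bundles are known in special families, such as the affine Toda systems \cite{JY}.

The Riemann--Hilbert problem for~\eqref{eq:qdiff} goes back to Birkhoff \cite{Bir}. Multiplicative Higgs bundles for reductive groups appear in \cite{HM,FN,EP}; their relation to traces of Hecke operators is the starting point of Frenkel and Ng\^o \cite{FN}. The role of the Hitchin equations is played by doubly periodic monopoles \cite{CW,Moc}. Kontsevich and Soibelman formulated a Riemann--Hilbert correspondence between $q$-difference connections and bundles with two ascending filtrations on an elliptic curve; a proof is given by Bridgeland and van der Put \cite{BP}. The two-dimensional moduli spaces of $q$-Painlev\'e type are Sakai surfaces \cite{Sak}, and their monodromy spaces are complements of elliptic curves in del Pezzo surfaces \cite{JR,BBG}.

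The closest counting result known to us is due to Graber, Hu, and Zaslow \cite{GHZ}. For spectral curves on toric surfaces, which corresponds to the general linear group, they decompose the mirror moduli space according to rulings of a Legendrian link. They conjecture that the resulting polynomial is a refined tropical count in the sense of \cite{BG}. We know of no earlier formula for the motivic classes, or for the numbers of points, of the stacks below that is valid for general reductive groups.

\subsection{Parabolic $q$-connections with fixed normal forms}\label{sect:Conn}
Let $G$ be a connected reductive group over $\kk$ of rank $r$ and semisimple rank $n$. Fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$. Let $\Lambda$ be the cocharacter lattice of $T$, $W$ the Weyl group, $\Phi\supset\Phi^+$ the roots of $G$ and of $B$, and $\rho$ the half-sum of the positive roots. For $S\subset\Phi$ let $Q_S\subset\Lambda$ be the lattice generated by the coroots $\alpha^\vee$, $\alpha\in S$. Put $Q:=Q_\Phi$ and let $\Lambda'$ be the saturation of $Q$ in $\Lambda$. Then $\Lambda/Q=\pi_1(G)$ and $\Lambda'/Q=\pi_1([G,G])$. Set
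\[
 \hat U_0:=\{g\in G[[z]]: g(0)\in N^-\},\qquad
 \hat U_\infty:=\{g\in G[[z^{-1}]]: g(\infty)\in N\}.
\]

Fix $q\in\kk^\times$ and let $\sigma\colon\P^1\to\P^1$ be given by $z\mapsto qz$. We also fix the following local data:
\begin{itemize}
\item distinct points $x_1,\dots,x_l\in\kk^\times$, $l\ge0$, and dominant cocharacters $\lambda_1,\dots,\lambda_l$ (the \emph{types} of the singularities);
\item dominant cocharacters $\mu_0,\mu_\infty$ (the \emph{slopes});
\item elements $\zeta_0,\zeta_\infty\in T(\kk)$ (the \emph{exponents}).
\end{itemize}

\begin{definition}\label{def:Conn}
For $d\in\Lambda/Q$, the stack $\Conn_d$ classifies $G$-bundles $E$ of degree $d$ on $\P^1$ with a $B^-$-reduction at $0$, a $B$-reduction at $\infty$, and an isomorphism $A\colon\sigma^*E\to E$ over $\Gm-\{x_1,\dots,x_l\}$, subject to two conditions:\\
$\bullet$ near $x_i$ we have $A\in G[[z-x_i]]\,(z-x_i)^{\lambda_i}\,G[[z-x_i]]$;\\
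$\bullet$ in formal trivializations of $E$ at $0$ and $\infty$ compatible with the reductions, and in their pullbacks to $\sigma^*E$, we have respectively
\[
 A\in\hat U_0\,\zeta_0z^{-\mu_0}\,\hat U_0,\qquad
 A\in\hat U_\infty\,\zeta_\infty z^{\mu_\infty}\,\hat U_\infty .
\]
\end{definition}

The conditions do not depend on the trivializations. When $q=1$, this is a stack of parabolic multiplicative Higgs bundles. For example, take $G=\GL_r$, $\mu_0=0$, $\mu_\infty=(a,\dots,a)$, and $\lambda_i=(1,0,\dots,0)$. On the trivial bundle we then get the Fuchsian systems of Birkhoff: $A=A_0+\dots+A_az^a$, where the eigenvalues of $A_0$ and $A_a$ and the zeros of $\det A$ are prescribed.

For a reductive group $L$ put $L^{ab}:=L/[L,L]$. Let $V_\lambda$ be the irreducible representation of the Langlands dual group with highest weight $\lambda$.

\begin{definition}\label{def:Generic}
Consider the elements
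\begin{equation}\label{eq:Generic}
 \zeta_0z^{-\mu_0}\cdot\prod_i(-z/x_i)^{\nu_i}\cdot q^\eta\cdot w(\zeta_\infty z^{\mu_\infty})^{-1}\in T(\kk[z^{\pm1}]),
\end{equation}
where $w\in W$, $\eta\in d$, and $\nu_i$ is a weight of $V_{\lambda_i}$. The local data are \emph{generic for $d$} if all these elements have trivial image in $G^{ab}$ and non-trivial image in $L^{ab}$ for every proper Levi subgroup $L\supset T$.
\end{definition}

The condition in $G^{ab}$ is the Fuchs relation, without which $\Conn_d$ is empty. Generic data exist for all $q$, $x_i$, $\zeta_\infty$, and $d$ as soon as $\sum\lambda_i-\mu_0-\mu_\infty\in\Lambda'$. Indeed, solve the Fuchs relation for $\zeta_0$ and multiply $\zeta_0$ by $a^\xi$, where $\xi\in Q$ is non-trivial in every $L^{ab}$ and no non-zero power of $a\in\kk^\times$ lies in the finitely generated group determined by the other data. The stack needs no stability condition in the generic case, even when $q=1$.

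\subsection{Explicit formula for the motivic classes}\label{sect:Main}
Let $\Mot(\kk)$ be the ring of motivic classes of $\kk$-stacks \cite[Sect.~1.1]{FSS1} and $\bL:=[\A^1]$. We adjoin a square root $v$ of $\bL$ and put
\[
 [k]_v:=\frac{v^k-v^{-k}}{v-v^{-1}},
\]
so that $[k]_v^2\in\Z_{\ge0}[\bL^{\pm1}]$. For a dominant $\lambda$ write the Hall--Littlewood polynomial as
\[
 \frac1{W_\lambda(\bL^{-1})}\sum_{w\in W}w\Bigl(e^\lambda\prod_{\alpha\in\Phi^+}\frac{1-\bL^{-1}e^{-\alpha^\vee}}{1-e^{-\alpha^\vee}}\Bigr)=\sum_{\nu\in\Lambda}m_\lambda(\nu)e^\nu ,
\]
where $W_\lambda(t)$ is the Poincar\'e polynomial of the stabilizer of $\lambda$. Then $m_\lambda(\nu)\in\Z[\bL^{-1}]$ is $W$-invariant in $\nu$, vanishes unless $\nu$ is a weight of $V_\lambda$, and equals $1$ on $W\lambda$. Set
\[
 m(\nu):=\sum_{\nu_1+\dots+\nu_l=\nu}\ \prod_im_{\lambda_i}(\nu_i),\qquad
 \delta:=\rho\Bigl(\mu_0+\mu_\infty+\sum_i\lambda_i\Bigr)-n .
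\]
If every $\lambda_i$ is minuscule, $m(\nu)$ is the multiplicity of the weight $\nu$ in $\bigotimes_iV_{\lambda_i}$.

By a \emph{basis} we mean any set of $n$ linearly independent roots; it need not be a system of simple roots. For $w\in W$ put $\Phi_w:=\{\alpha\in\Phi^+:w\alpha\in\Phi^+\}$.

\begin{theorem}[see Section~\ref{sect:ProofMain}]\label{th:Main}
Assume that the local data are generic for $d$. Then $\Conn_d$ is of finite type, and in $\Mot(\kk)$ we have
\begin{multline*}
 [\Conn_d]=\frac{\bL^{\delta}}{(\bL-1)^{r-n}}
 \sum_{w\in W}\ \sum_{\substack{\beta\subset\Phi_w\\ \beta\text{ a basis}}}[\Lambda':Q_\beta]\,[Q:Q_\beta]\\
 \times\sum_{k\in\Z_{>0}^\beta}m\Bigl(\mu_\infty+w^{-1}\mu_0-\sum_{\alpha\in\beta}k_\alpha\alpha^\vee\Bigr)\prod_{\alpha\in\beta}[k_\alpha]_v^2 .
\end{multline*}
\end{theorem}

The sum is finite, and it vanishes if $\delta\notin\Z$. No completion or quotient of $\Mot(\kk)$ is involved. For $G=\GL_r$, a basis contained in $\Phi^+$ is a tree on the vertices $1,\dots,r$, and both indices are equal to $1$.

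Let $w_0\in W$ be the longest element.

\begin{corollary}[see Section~\ref{sect:ProofCor}]\label{cor:Main}
Assume that the local data are generic for $d$.

(i) The class $[\Conn_d]$ depends only on $G$, $\mu_0$, $\mu_\infty$, and the $\lambda_i$. In particular, $q$-connections and multiplicative Higgs bundles have the same motivic class, and this class is independent of the degree.

(ii) The stack $\Conn_d$ is non-empty if and only if $\mu_0+\mu_\infty-w_0\sum_i\lambda_i$ is a combination of all the simple coroots with positive integer coefficients. In that case its dimension is $2\delta-(r-n)$, and it has exactly $|\pi_1([G,G])|$ irreducible components of this dimension.

(iii) If every $\lambda_i$ is minuscule and the stack is non-empty, then $(\bL-1)^{r-n}[\Conn_d]$ is a polynomial in $\bL$ of degree $2\delta$ whose coefficients are positive, palindromic, and unimodal.
\end{corollary}

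\begin{example}\label{ex:Main}
(i) Take $G=\GL_2$, $\mu_0=0$, $\mu_\infty=(2,2)$, and four singularities of type $(1,0)$. This is the linear problem of the $q$-Painlev\'e VI equation. Only $w=1$ contributes, and
\[
 (\bL-1)[\Conn_d]=\bL\,(4+[2]_v^2)=\bL^2+6\bL+1 .
\]
This is the class of a Sakai surface with its anticanonical cycle of four lines removed.

(ii) Take $G=\Sp_4$, whose positive coroots are $e_1\pm e_2$, $e_1$, $e_2$. Let $l=0$ and $\mu_0=\mu_\infty=e_1$. The simple coroots contribute $[2]_v^4$. The pair $e_1\pm e_2$ has index two and contributes $4$ for each of two elements $w$. The pair $e_1,e_2$ contributes $1$. Thus $[\Conn_0]=\bL^4+4\bL^3+15\bL^2+4\bL+1$.
\end{example}

\subsection{E-polynomials of stacks of monodromy data}\label{sect:IntroMon}
Now let $\kk=\C$ and let $X$ be an elliptic curve with distinct points $y_1,\dots,y_l$. Let $P_0$ and $P_\infty$ be $T$-bundles on $X$ of degrees $-\mu_0$ and $\mu_\infty$.

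\begin{definition}
The stack $\Mon$ classifies triples $(E_0,E_\infty,\psi)$, where $E_0$ is a $B$-bundle whose induced $T$-bundle is isomorphic to $P_0$, $E_\infty$ is a $B^-$-bundle whose induced $T$-bundle is isomorphic to $P_\infty$, and $\psi$ is an isomorphism of the induced $G$-bundles over $X-\{y_1,\dots,y_l\}$ that has type $\lambda_i$ at $y_i$.
\end{definition}

For $G=\GL_r$ and $X=\C^\times/q^\Z$, these are monodromy data of the kind appearing in \cite[Thm.~1.2]{BP}. This explains the name; the Riemann--Hilbert correspondence itself is not used below. We call the data \emph{generic} if, for all $w\in W$ and all weights $\nu_i$ of $V_{\lambda_i}$, the $T$-bundles $P_\infty$ and $w(P_0(\sum_i\nu_iy_i))$ induce isomorphic $G^{ab}$-bundles and non-isomorphic $L^{ab}$-bundles for every proper Levi subgroup $L\supset T$.

We write E-polynomials in variables $u_1,u_2$, so that $E(\bL)=u_1u_2$ and $E(X)=(1-u_1)(1-u_2)$. Put $u_3:=(u_1u_2)^{-1}$ and define $\Pi$ and $a_k$ by
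\[
 \Pi:=\prod_{j=1}^3(1-u_j),\qquad
 \sum_{k\ge1}a_ky^k:=\frac{y(1+y)}{\prod_{j=1}^3(1-y/u_j)} .
\]

\begin{theorem}[see Section~\ref{sect:Mon}]\label{th:Mon}
(i) For generic data we have
\begin{multline*}
 E(\Mon)=\frac{(u_1u_2)^{\delta}}{(u_1u_2-1)^{r-n}}
 \sum_{w\in W}\ \sum_{\substack{S\subset\Phi_w\\ \rk Q_S=n}}[\Lambda':Q_S]^2\,\Pi^{|S|-n}\\
 \times\sum_{k\in\Z_{>0}^S}m\Bigl(\mu_\infty+w^{-1}\mu_0-\sum_{\alpha\in S}k_\alpha\alpha^\vee\Bigr)\prod_{\alpha\in S}a_{k_\alpha},
\end{multline*}
where $m$ is evaluated at $\bL=u_1u_2$.

(ii) Let $\Conn_d$ have generic local data with the same $\mu_0$, $\mu_\infty$, and $\lambda_i$. Then
\[
 E(\Mon)\big|_{u_1=1,\ u_2=\bL}=|\pi_1([G,G])|\cdot[\Conn_d].
\]
\end{theorem}

For the discrete data of Example~\ref{ex:Main}(i) we get $(u_1u_2-1)E(\Mon)=(u_1u_2)^2+5u_1u_2+u_1+u_2$. This is the E-polynomial of a quartic del Pezzo surface minus an elliptic curve, in agreement with \cite{JR,BBG}.

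\subsection{Overview of the argument}
We write $[\Conn_d]$ as the trace of a product of Hecke operators on bundles with level structures at $0$ and $\infty$. The operators at $x_i$ can be expressed through Bernstein elements at $0$ (Proposition~\ref{pr:Central}); over finite fields this is a familiar feature of the projective line with two marked points, cf.~\cite{Pra}. The trace then expands into a sum over folded galleries, in the spirit of Deodhar \cite{Deo}, of Mellit's cell decompositions \cite{Mel2}, and of the rulings in \cite{GHZ}. Genericity removes the galleries whose roots lie in a proper Levi subgroup.

The main step is the evaluation of the remaining sum, Theorem~\ref{th:Trace}. We expand the diagonal matrix coefficients of the affine Hecke algebra in eigenfunctions and deform one of the two spectral parameters. The regularized sum of the deformed expression vanishes by orthogonality. Comparing this vanishing with the asymptotics along Levi subgroups gives a recursion, which is solved by a determinant identity. The model for this argument is the use of Maass--Selberg relations and $(G,M)$-families in Arthur's local trace formula \cite{Art}. Sums over trees arise from such families in the work of Yu \cite{Yu}. Our proof is algebraic and does not use these results.

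\subsection{What is not covered}
We do not treat fractional slopes, partial flags at $0$ and $\infty$, or non-generic exponents. For $\GL_r$ our formula resembles a sum over floor diagrams, but we do not prove the tropical conjecture of \cite{GHZ}. The cohomology of these stacks is not pure, already in Example~\ref{ex:Main}(i), so the motivic classes do not give the Betti numbers.

\subsection{Notations and conventions}
We denote by $Q^+$ the monoid generated by the positive coroots. For $\xi,\xi'\in\Lambda_\R$ we write $\xi\ge\xi'$ if $\xi-\xi'$ is a nonnegative combination of positive coroots. An element $d\in\Lambda/Q$ is regarded as a subset of $\Lambda$. We use motivic functions as in \cite[Sect.~2]{FSS1}, with $v$ adjoined. Two facts are needed: a motivic function vanishes if its pullback to every field-valued point vanishes \cite[Prop.~2.6.1]{FSS1}, and a non-empty stack of finite type has non-zero class, as its E-polynomial shows.

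\section{Folded galleries and the affine Hecke algebra}\label{sect:Galleries}
This section and the next involve only the root datum $(\Lambda,\Phi)$. We define a regularized trace of left and right multiplication by Bernstein elements, state the formula for it, and derive a weighted version.

\subsection{Alcove walks}
The group $\tilde W:=\Lambda\rtimes W$ acts on $\Lambda_\R$. We write $t_\eta$ for the translation by $\eta$ and $\bar g\in W$ for the linear part of $g\in\tilde W$. The \emph{degree} of $g$ is its image in $\Lambda/Q$. A \emph{wall} is a hyperplane $H=\{\alpha=j\}$, where $\alpha\in\Phi^+$ and $j\in\Z$; we call $\alpha$ its root. For an alcove $C'$ we write $C'>H$ or $C'<H$ according as $\alpha>j$ or $\alpha<j$ on $C'$. The base alcove $C$ is given by $0<\alpha<1$ for all $\alpha\in\Phi^+$. It defines the length function $\ell$ and the simple affine reflections.

Put $h:=v^{-1}-v$. The affine Hecke algebra $\cH$ has a basis $\sT_g$, $g\in\tilde W$, over $\Z[v^{\pm1}]$. We have $\sT_g\sT_{g'}=\sT_{gg'}$ if the lengths add, and $\sT_s^2=1+h\sT_s$ for a simple affine reflection $s$. The Bernstein elements $\theta_\nu$ are defined by $\theta_\nu\theta_{\nu'}=\theta_{\nu+\nu'}$ and by $\theta_\nu=\sT_{t_\nu}$ for dominant $\nu$.

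A \emph{walk} from $C$ to $C+\nu$ is a sequence of alcoves $C,s_1C,s_1s_2C,\dots$, where $t_\nu=s_1\cdots s_a\pi$, the $s_j$ are simple affine reflections, and $\ell(\pi)=0$. Its $j$-th step crosses a wall $H_j$; let $r_j$ be the reflection in this wall. Put $e_j=1$ if the step ends on the positive side of $H_j$, and $e_j=-1$ otherwise. For every walk we have, by \cite{Gor} (see also \cite{Ram}),
\begin{equation}\label{eq:Walk}
 \theta_\nu=\sT_{s_1}^{e_1}\cdots\sT_{s_a}^{e_a}\sT_\pi .
\end{equation}

Let $\mu,\nu\in\Lambda$. Fix a walk $(H_i,r_i,e_i)$ from $C$ to $C-\mu$ and a walk $(H'_j,r'_j,e'_j)$ from $C$ to $C+\nu$. For sets of steps $I=\{i_1<i_2<\cdots\}$ and $J=\{j_1<j_2<\cdots\}$ of these two walks, put $r_I:=\cdots r_{i_2}r_{i_1}$ and $r'_J:=r'_{j_1}r'_{j_2}\cdots$. We say that $I$, respectively $J$, is \emph{allowed for $g$} if for all $b$
\begin{equation}\label{eq:Allowed}
 r_{i_{b-1}}\cdots r_{i_1}gC<H_{i_b},\qquad\text{respectively}\qquad
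 r'_{j_{b-1}}\cdots r'_{j_1}g^{-1}C>H'_{j_b}.
\end{equation}

\begin{lemma}\label{lm:Fold}
Summing over the sets allowed for $g$, we have
\[
 \theta_\mu\sT_g=\sum_I\prod_{i\in I}(-e_ih)\;\sT_{t_\mu r_Ig},\qquad
 \sT_g\theta_\nu=\sum_J\prod_{j\in J}(e'_jh)\;\sT_{gr'_Jt_\nu}.
\]
\end{lemma}
\begin{proof}
For $e=\pm1$ the product $\sT_g\sT_s^{e}$ equals $\sT_{gs}$, plus $eh\sT_g$ in the case $\ell(gs)=\ell(g)-e$. Multiply $\sT_g$ by the letters of~\eqref{eq:Walk} one at a time. Before the $j$-th letter, write the index of a term as $g's_1\cdots s_{j-1}$. Multiplication by $s_j$ lowers its length exactly when $g'^{-1}C$ and $s_1\cdots s_jC$ are on the same side of $H'_j$. So for either sign the extra term occurs exactly when $g'^{-1}C>H'_j$, and it replaces $g'$ by $g'r'_j$. This proves the second formula. The first follows in the same way from the inverse of the word for $\theta_{-\mu}$.
\end{proof}

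\subsection{Closed galleries}
\begin{definition}
A \emph{closed gallery of type $(\mu,\nu)$} is a triple $\Gamma=(g,I,J)$ such that $I$ is allowed for $g$, $J$ is allowed for $t_\mu r_Ig$, and $t_\mu r_Igr'_Jt_\nu=g$. Its degree is that of $g$, and its weight is
\[
 \wt\Gamma:=\prod_{i\in I}(-e_ih)\prod_{j\in J}(e'_jh).
\]
The \emph{roots of $\Gamma$} are the roots of the walls $H_i$, $i\in I$, and the images under $\bar g$ of the roots of the walls $H'_j$, $j\in J$. Their coroots generate a lattice $Q_\Gamma$. The gallery is \emph{elliptic} if $\rk Q_\Gamma=n$.
\end{definition}

\begin{lemma}\label{lm:Elliptic}
(i) If $(g,I,J)$ is a closed gallery and all its roots vanish on $\xi\in Q$, then $(t_\xi g,I,J)$ is a closed gallery.

(ii) There are finitely many elliptic closed galleries of a given degree.
\end{lemma}
\begin{proof}
(i) The translation $t_\xi$ commutes with the $r_i$, $i\in I$, so the closing equation is preserved. The alcoves in~\eqref{eq:Allowed} are translated by $\xi$, respectively by $-\bar g^{-1}\xi$, and these vectors are parallel to the walls in question.

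(ii) Fix $I$, $J$, and $\bar g$. The $\eta\in d$ for which $(t_\eta\bar g,I,J)$ is a closed gallery are the points of $d$ in a rational polyhedron. If there are infinitely many, they include a progression $\eta+\Z_{\ge0}\xi$ with $0\ne\xi\in Q$. The closing equation gives $\bar r_I\xi=\xi$. By~\eqref{eq:Allowed}, the root of $H_{i_b}$ is nonpositive on $\bar r_{i_{b-1}}\cdots\bar r_{i_1}\xi$. Hence
\[
 \xi\le\bar r_{i_1}\xi\le\bar r_{i_2}\bar r_{i_1}\xi\le\dots\le\bar r_I\xi=\xi ,
\]
and the roots of the $H_i$, $i\in I$, vanish on $\xi$. The linear part of the closing equation now shows that $\bar r'_J$ fixes $\xi':=-\bar g^{-1}\xi$. The second condition in~\eqref{eq:Allowed} gives $\xi'\ge\bar r'_{j_1}\xi'\ge\dots\ge\xi'$, so the roots of the $H'_j$, $j\in J$, vanish on $\xi'$. Thus these galleries are not elliptic.
\end{proof}

\subsection{The regularized trace}
Define $\Tr_d(\mu,\nu)$ to be the sum of the weights of the elliptic closed galleries of type $(\mu,\nu)$ and degree $d$. For $\eta\in d$ put
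\[
 K(\eta):=\sum_{y\in W}\bigl(\text{the coefficient of $\sT_{yt_\eta}$ in }\theta_\mu\sT_{yt_\eta}\theta_\nu\bigr).
\]
Call a function on $d$ \emph{degenerate} if it is a finite sum of functions each of which is invariant under some non-zero translation in $Q$.

\begin{lemma}\label{lm:FinitePart}
The function $K$ is uniquely the sum of a finitely supported function $K'$ and a degenerate function. We have $\sum_{\eta\in d}K'(\eta)=\Tr_d(\mu,\nu)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:Fold}, $K(\eta)$ is the total weight of the closed galleries with $g\in Wt_\eta$. By Lemma~\ref{lm:Elliptic}, the elliptic ones give a finitely supported function and the others give a degenerate function. A degenerate function is killed by a non-zero element of the group ring of $Q$. This ring is a domain, so a finitely supported degenerate function is zero.
\end{proof}

For a basis $\beta$ and $\gamma\in\Lambda$, put
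\[
 \kappa_\beta(\gamma):=\prod_{\alpha\in\beta}(v^{k_\alpha}-v^{-k_\alpha})^2
 \quad\text{if }\gamma=\sum_{\alpha\in\beta}k_\alpha\alpha^\vee\text{ with all }k_\alpha\in\Z_{>0},
\]
and put $\kappa_\beta(\gamma):=0$ if $\gamma$ is not of this form.

\begin{theorem}\label{th:Trace}
For all $\mu,\nu\in\Lambda$ and $d\in\Lambda/Q$ we have
\[
 \Tr_d(\mu,\nu)=\sum_{w\in W}\ \sum_{\substack{\beta\subset\Phi_w\\ \beta\text{ a basis}}}[Q:Q_\beta]\;\kappa_\beta(-\nu-w^{-1}\mu).
\]
\end{theorem}

The proof occupies Section~\ref{sect:Trace}. We first deduce the version that the geometry requires.

\begin{corollary}\label{cor:Weighted}
Summing over the elliptic closed galleries of type $(\mu,\nu)$ and degree $d$, we have
\[
 \sum_\Gamma[\Lambda':Q_\Gamma]\wt\Gamma=\sum_{w\in W}\ \sum_{\substack{\beta\subset\Phi_w\\ \beta\text{ a basis}}}[\Lambda':Q_\beta]\,[Q:Q_\beta]\;\kappa_\beta(-\nu-w^{-1}\mu).
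\]
\end{corollary}
\begin{proof}
For a character $\chi\colon\Lambda'\to\C^\times$, the set $\Psi:=\{\alpha\in\Phi:\chi(\alpha^\vee)=1\}$ is a root subsystem, with positive roots $\Psi^+:=\Psi\cap\Phi^+$. The index $[\Lambda':Q_\Gamma]$ is the number of $\chi$ for which $\Psi$ contains the roots of $\Gamma$. Likewise $[\Lambda':Q_\beta]$ is the number of $\chi$ for which $\Psi\supset w\beta$. So it suffices to show, for $\Psi$ of rank $n$, that the elliptic closed galleries of degree $d$ with roots in $\Psi$ have total weight
\begin{equation}\label{eq:Psi}
 \sum_{w\in W}\ \sum_{\beta\subset\Phi_w\cap w^{-1}\Psi}[Q:Q_\beta]\;\kappa_\beta(-\nu-w^{-1}\mu).
\end{equation}

Each $g\in\tilde W$ is uniquely a product $g_1e$, where $g_1\in\Lambda\rtimes W_\Psi$ and $e\in W$ satisfies $e^{-1}\Psi^+\subset\Phi^+$. Fix $e$. Both $C$ and $eC$ lie in the base alcove $C_\Psi$ of $\Psi$. The walls $H_i$ with roots in $\Psi$ are therefore the walls of a $\Psi$-walk from $C_\Psi$ to $C_\Psi-\mu$. The walls $eH'_j$ with roots in $\Psi$ are the walls of a $\Psi$-walk from $C_\Psi$ to $C_\Psi+e\nu$, and $e$ respects their positive sides. Consequently $(g_1e,I,J)\mapsto(g_1,I,J)$ is a bijection from the closed galleries with roots in $\Psi$ and the given $e$ onto the closed galleries of type $(\mu,e\nu)$ for the root datum $(\Lambda,\Psi)$. It preserves weights and ellipticity.

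The coset $d$ is a union of $[Q:Q_\Psi]$ cosets of $Q_\Psi$. By Theorem~\ref{th:Trace} for $\Psi$, the contribution of $e$ is
\[
 \sum_{w_1\in W_\Psi}\ \sum_{\beta_1\subset\Psi^+\cap w_1^{-1}\Psi^+}[Q:Q_{\beta_1}]\;\kappa_{\beta_1}(-e\nu-w_1^{-1}\mu).
\]
Substituting $w=w_1e$ and $\beta=e^{-1}\beta_1$ and summing over $e$ gives~\eqref{eq:Psi}.
\end{proof}

\section{Proof of the trace formula}\label{sect:Trace}
Theorem~\ref{th:Trace} is an identity of Laurent polynomials, so in this section we take $v$ to be a real number greater than $1$.

\subsection{Expansion in eigenfunctions}
Let $\cA=\R[\Lambda]$ be the span of the Bernstein elements. Let $\cO:=\R[[Q^+]]$ be the ring of power series in the $\theta_{\alpha^\vee}$ with $\alpha$ simple, and let $\fm$ be its maximal ideal. For a series in $\cA\cdot\cO$ we denote the coefficient of $\theta_0$ by $\CT$. Put
\[
 c_\alpha:=\frac{v-v^{-1}\theta_{-\alpha^\vee}}{1-\theta_{-\alpha^\vee}},\qquad
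 D_\alpha:=c_\alpha c_{-\alpha}=\frac{(1-v^2\theta_{\alpha^\vee})(1-v^{-2}\theta_{\alpha^\vee})}{(1-\theta_{\alpha^\vee})^2},\qquad
 D:=\prod_{\alpha\in\Phi^+}D_\alpha .
\]
The elements $c_\alpha^{\pm1}$ and $(1-\theta_{\alpha^\vee})^{-1}$, $\alpha\in\Phi$, generate a $W$-stable subalgebra $\cR\subset\Frac\cA$. Power series expansion embeds $\cR$ in $\cO$.

By the Bernstein presentation \cite{Lus}, $\Frac\cA\otimes_\cA\cH$ is identified with $\Frac\cA\rtimes W$ in such a way that, for a simple root $\alpha$,
\begin{equation}\label{eq:DL}
 \sT_{s_\alpha}=c_\alpha s_\alpha+\frac h{1-\theta_{-\alpha^\vee}} .
\end{equation}
We regard $\tilde W$ as a subgroup of the units of this algebra by sending $t_\eta$ to $\theta_\eta$. Let $\tau(x)$ be the coefficient of $\sT_1$ in $x\in\cH$. It is a trace, and $\tau(\sT_{g^{-1}}x)$ is the coefficient of $\sT_g$ in $x$. The next lemma is due to Opdam.

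\begin{lemma}\label{lm:Opdam}
If $x=\sum_wx_ww\in\cH$ with $x_w\in\Frac\cA$, then $\tau(x)=\CT(x_1/D)$.
\end{lemma}
\begin{proof}
Put $\mathcal E(x):=\sum_\nu\tau(x\theta_{-\nu})\theta_\nu$. By \cite[Thm.~1.14]{Opd}, we have $\mathcal E(1)=1/D$. In the second formula of Lemma~\ref{lm:Fold}, each of the reflections applied successively to $g^{-1}(0)$ lowers it by an element of $Q^+$. So $\tau(\sT_g\theta_{-\nu})\ne0$ implies $\nu\in-g^{-1}(0)+Q^+$, and $\mathcal E$ takes values in the domain $\cA\cdot\cO$. Since $\tau$ is a trace, $\mathcal E$ is $\cA$-linear on both sides. It therefore extends to $\Frac\cA\rtimes W$, and the extension kills every $w\ne1$.
\end{proof}

Define $f_w(g),f'_w(g)\in\Frac\cA$ by
\[
 \sT_g=\sum_{w\in W}w\,f_w(g),\qquad \sT_{g^{-1}}=\sum_{w\in W}f'_w(g)\,w^{-1}.
\]
For $\epsilon$ in the real span of $\Phi$, let $\phi_\epsilon$ be the automorphism $\theta_\gamma\mapsto e^{\epsilon(\gamma)}\theta_\gamma$. Put
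\[
 Y_w(\eta):=\frac1D\sum_{y\in W}\phi_\epsilon\bigl(f_w(yt_\eta)\bigr)\,f'_w(yt_\eta).
\]
Applying Lemma~\ref{lm:Opdam} to $\sT_{g^{-1}}\theta_\mu\sT_g\theta_\nu$, we obtain
\begin{equation}\label{eq:Spectral}
 K(\eta)=\sum_{w\in W}\CT\bigl(\theta_{\nu+w^{-1}\mu}\,Y_w(\eta)|_{\epsilon=0}\bigr).
\end{equation}
We fix $w$ until the last paragraph of the section.

\subsection{Triangularity}
Let $\cC_+$ be the dominant chamber. For a chamber $\cC=u\cC_+$ put $X(\cC):=\sT_uu^{-1}\in\cR\rtimes W$. For $\eta\in\Lambda$ let $\cC_\eta$ be the chamber on which a positive root $\alpha$ is negative exactly when $\alpha(\eta)<0$.

\begin{lemma}\label{lm:XgX}
For $g=yt_\eta$ with $y\in W$, we have
\[
 \sT_g=X(y\cC_\eta)\,g\,X(\cC_\eta)^{-1},\qquad
 \sT_{g^{-1}}=X(-\cC_\eta)\,g^{-1}\,X(-y\cC_\eta)^{-1}.
\]
\end{lemma}
\begin{proof}
Write $\cC_\eta=u'\cC_+$, $\eta=u'\lambda$, and $u=yu'$. Then $\lambda$ is dominant, $u'$ is the shortest element taking $\lambda$ to $\eta$, and $g=ut_\lambda u'^{-1}$. The alcove $t_\lambda u'^{-1}C$ is dominant, and $\ell(t_\lambda u'^{-1})=\ell(t_\lambda)-\ell(u')$. Hence $\sT_g=\sT_u\theta_\lambda\sT_{u'}^{-1}$, which is the first formula. Apply the anti-involution $\sT_g\mapsto\sT_{g^{-1}}$ and use $\sT_{t_{-\lambda}}=\sT_{w_0}\theta_{-w_0\lambda}\sT_{w_0}^{-1}$. We get $\sT_{g^{-1}}=\sT_{u'w_0}\theta_{-w_0\lambda}\sT_{uw_0}^{-1}$, which is the second.
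\end{proof}

A \emph{flat} is the intersection $F$ of $\Phi$ with a linear subspace. It is a root system with positive roots $F^+:=F\cap\Phi^+$. A superscript $F$ refers to the root datum $(\Lambda,F)$; in $X^F(\cC)$, the chamber $\cC$ stands for the chamber of $F$ that contains it. For $\xi\in\Lambda_\R$ put
\[
 \Delta_\xi:=\prod_{\alpha\in\Phi^+,\ \alpha(\xi)<0}c_\alpha,\qquad
 \Delta'_\xi:=\prod_{\alpha\in\Phi^+,\ \alpha(\xi)<0}c_{-\alpha}.
\]

\begin{lemma}\label{lm:Leading}
Let $\xi$ lie in the closure of $\cC$, and let $F$ be the flat of roots vanishing on $\xi$. Then
\[
 X(\cC)\in\Delta_\xi X^F(\cC)+\sum_{a\xi>\xi}\cR a,\qquad
 X(\cC)^{-1}\in X^F(\cC)^{-1}\Delta'_\xi+\sum_{a\xi>\xi}a^{-1}\cR ,
\]
where the sums are over $a\in W$.
\end{lemma}
\begin{proof}
Let $\cC=u\cC_+$ and $\xi_+=u^{-1}\xi$. Write $u=eu_1$, where $u_1$ fixes $\xi_+$ and $e$ is the shortest element with $e\xi_+=\xi$. Then $\sT_u=\sT_e\sT_{u_1}$ and $X^F(\cC)=e\sT_{u_1}u_1^{-1}e^{-1}$. By~\eqref{eq:DL},
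\[
 \sT_e\in\Delta_\xi e+\sum_{e'<e}\cR e',\qquad
 \sT_e^{-1}\in e^{-1}\Delta'_\xi+\sum_{e'<e}e'^{-1}\cR ,
\]
for the Bruhat order. Finally, $e'<e$ implies $e'\xi_+>\xi$.
\end{proof}

Multiply out the products in Lemma~\ref{lm:XgX}. A term of $f_w(yt_\eta)$ comes from a pair $a,a'\in W$ with $aya'^{-1}=w$ and is a multiple of $\theta_{a'\eta}$. A term of $f'_w(yt_\eta)$ comes from a pair $b,b'$ with $byb'^{-1}=w$ and is a multiple of $\theta_{-b'\eta}$. The coefficients lie in $\cR$ and depend on $\eta$ only through $\cC_\eta$. By Lemma~\ref{lm:Leading}, for every $\xi$ in the closure of $\cC_\eta$ we have
\begin{equation}\label{eq:Ineq}
 a'\xi\ge\xi\ge b'\xi,\qquad ay\xi\ge y\xi\ge by\xi .
\end{equation}
In particular, on the set of $\eta$ with a given $\cC_\eta$, the function $Y_w$ is an $\cO$-linear combination of the functions
\begin{equation}\label{eq:Exp}
 e^{\epsilon(a'\eta)}\,\theta_{a'\eta-b'\eta},
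\end{equation}
and these take values in $\cO$.

\subsection{Asymptotics along flats}
Put $\varrho_\alpha:=\phi_\epsilon(D_\alpha)/D_\alpha$ and define $\tilde Y(\eta)\in\cO$ by
\begin{equation}\label{eq:Ytilde}
 Y_w(\eta)=\tilde Y(\eta)\;e^{\epsilon(\eta)}\prod_{\alpha\in\Phi_w,\ \alpha(\eta)<0}\varrho_\alpha\prod_{\alpha\in\Phi^+-\Phi_w}\frac{\phi_\epsilon(c_{-\alpha})}{c_{-\alpha}} .
\end{equation}
For a flat $F$ write $w=ew_F$, where $w_F\in W_F$ and $eF^+\subset\Phi^+$. Thus $w_F$ is the element of $W_F$ that inverts the same roots of $F^+$ as $w$ does. Let $\tilde Y^F$ be the function $\tilde Y$ attached to $(\Lambda,F)$ and $w_F$. It depends only on the values $\alpha(\eta)$, $\alpha\in F$.

Fix an integer $M\ge1$, and let $F(\eta)$ be the flat spanned by the roots with $|\alpha(\eta)|<M$.

\begin{lemma}\label{lm:Cluster}
We have $\tilde Y(\eta)\equiv\tilde Y^{F(\eta)}(\eta)\pmod{\fm^M}$.
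\end{lemma}
\begin{proof}
The flat $F:=F(\eta)$ is spanned by those simple roots of $\cC_\eta$ whose values on $\eta$ are less than $M$. Choose $\xi$ on which these simple roots vanish and the other simple roots of $\cC_\eta$ equal $1$. Both $\xi$ and $\eta-M\xi$ lie in the closure of $\cC_\eta$. By~\eqref{eq:Ineq}, we have $a'\xi-b'\xi\in Q^+$ and $a'\eta-b'\eta\ge M(a'\xi-b'\xi)$. So~\eqref{eq:Exp} lies in $\fm^M$ unless $a'\xi=\xi=b'\xi$. In that case $ay\xi=w\xi=by\xi$, and~\eqref{eq:Ineq} forces $ay\xi=y\xi=by\xi$.

Hence, modulo $\fm^M$, only $y\in wW_F$ contributes, and each of the four factors $X^{\pm1}$ may be replaced by its first summand in Lemma~\ref{lm:Leading}. Write $y=ey_F$ and $g_F=y_Ft_\eta$. The replacement turns $\sT_g$ and $\sT_{g^{-1}}$ into
\[
 \Delta_{w\xi}\,e\,\sT^F_{g_F}\,\Delta'_\xi\qquad\text{and}\qquad
 \Delta_{-\xi}\,\sT^F_{g_F^{-1}}\,e^{-1}\Delta'_{-w\xi}.
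\]
It therefore turns $f_w(g)$ into $w^{-1}(\Delta_{w\xi})\Delta'_\xi\, f^F_{w_F}(g_F)$, and $f'_w(g)$ into $w^{-1}(\Delta'_{-w\xi})\Delta_{-\xi}\,f'^F_{w_F}(g_F)$. A root $\alpha\in\Phi^+-F$ has the same sign on $\xi$ as on $\eta$. Its contributions to these two prefactors are
\[
 \begin{array}{ll}
 D_\alpha\text{ and }1,&\text{if }\alpha\in\Phi_w,\ \alpha(\eta)<0,\\
 1\text{ and }D_\alpha,&\text{if }\alpha\in\Phi_w,\ \alpha(\eta)>0,\\
 c_{-\alpha}\text{ and }c_\alpha,&\text{if }\alpha\notin\Phi_w .
 \end{array}
\]
Apply $\phi_\epsilon$ to the first contribution, multiply by the second, and divide by $D_\alpha$. In each case the result is the factor attached to $\alpha$ in~\eqref{eq:Ytilde}.
\end{proof}

Define functions $Z_F\colon\Lambda\to\cO/\fm^M$ by M\"obius inversion over the flats:
\begin{equation}\label{eq:Mobius}
 \tilde Y^F=\sum_{F'\subset F}Z_{F'} .
\end{equation}
Put $Q^F:=\{\xi\in Q:\alpha(\xi)=0\text{ for all }\alpha\in F\}$.

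\begin{corollary}\label{cor:Support}
The function $Z_F$ is $Q^F$-invariant and continuous in $\epsilon$. It is supported on finitely many cosets of $Q^F$ in $d$, and these can be chosen independently of $\epsilon$.
\end{corollary}
\begin{proof}
Only the last claim needs proof. We show that $Z_F(\eta)=0$ unless $F$ is spanned by roots with $|\alpha(\eta)|<M$. As $Z_F$ depends only on $(\Lambda,F)$ and $w_F$, we may assume that $F=\Phi$. For every flat $F'$, the flats $F'$ and $F'\cap F(\eta)$ contain the same roots with $|\alpha(\eta)|<M$. By Lemma~\ref{lm:Cluster} for each of them, $\tilde Y^{F'}(\eta)\equiv\tilde Y^{F'\cap F(\eta)}(\eta)$. The uniqueness of the solution of~\eqref{eq:Mobius} gives $Z_{F'}(\eta)=0$ whenever $F'\not\subset F(\eta)$.
\end{proof}

\subsection{Orthogonality}
Let $R$ be a commutative ring. The group ring $R[Q]$ acts by convolution on functions $f\colon d\to R$; we write $p(1)$ for the sum of the coefficients of $p\in R[Q]$. Call $f$ \emph{summable} if $p*f$ has finite support for some $p$ with $p(1)\in R^\times$. In this case put
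\[
 \sum\nolimits^{reg}f:=p(1)^{-1}\sum_{\eta\in d}(p*f)(\eta).
\]
This does not depend on $p$. It is linear, commutes with ring homomorphisms, and is invariant under affine automorphisms of $d$.

We use the following standard facts about generating functions of rational polyhedra \cite{Bar}. Suppose that $R$ is a field and $\chi\colon Q\to R^\times$ is injective. Then the function equal to $\chi(\eta-\eta_0)$ on a rational polyhedron $P$ and to zero elsewhere is summable. Its sum is zero if $P$ contains a line. If $\chi=e^\epsilon$, the sum is $O(|\epsilon|^{-\dim P})$ as $\epsilon$ tends to zero along its ray.

From now on we assume that $\epsilon(\gamma)\ne0$ for all non-zero $\gamma\in Q$.

\begin{lemma}\label{lm:Orth}
If $n\ge1$, then $Y_w\colon d\to\cO$ is summable and $\sum^{reg}Y_w=0$.
\end{lemma}
\begin{proof}
The set of $\eta\in d$ with a given $\cC_\eta$ is a finite disjoint union of translates of the monoid generated by vectors $\gamma_1,\dots,\gamma_n\in Q$ on the edges of $\cC_\eta\cap Q_\R$. The values of~\eqref{eq:Exp} at the $\gamma_j$ lie in $\cO$ and are not congruent to $1$ modulo $\fm$. So $Y_w$ is summable over $\cO$, and we may compute its sum in $\Frac\cO$.

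Choose $0\ne\gamma\in Q$ and put $\mathsf m(g,g'):=\tau(\sT_g\theta_\gamma\sT_{g'^{-1}})$. Then
\[
 \sT_g\theta_\gamma=\sum_{g'}\mathsf m(g,g')\sT_{g'},\qquad
 \theta_\gamma\sT_{g'^{-1}}=\sum_g\mathsf m(g,g')\sT_{g^{-1}} .
\]
Put $\mathsf y(g):=\phi_\epsilon(f_w(g))f'_w(g)$ and $\mathsf j(g,g'):=\mathsf m(g,g')\,\phi_\epsilon(f_w(g'))f'_w(g)$. It follows that
\[
 \sum_{g'}\mathsf j(g,g')=e^{\epsilon(\gamma)}\theta_\gamma\,\mathsf y(g),\qquad
 \sum_g\mathsf j(g,g')=\theta_\gamma\,\mathsf y(g').
\]
Identify the elements $yt_\eta$ of degree $d$ with $|W|$ copies of $d$. By Lemma~\ref{lm:Fold}, $\mathsf m(g,gg_1)$ vanishes unless $g_1$ lies in a fixed finite subset of $Q\rtimes W$, and it is a linear combination of characteristic functions of rational polyhedra in the variable $g$. Hence $g\mapsto\mathsf j(g,gg_1)$ is a linear combination of such functions multiplied by characters of the form~\eqref{eq:Exp}, for various $a',b'\in W$. These characters are injective on $Q$, so the function is summable.

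Right multiplication by $g_1$ permutes the copies of $d$ by affine isomorphisms. So the functions $g\mapsto\mathsf j(g,gg_1)$ and $g'\mapsto\mathsf j(g'g_1^{-1},g')$ have the same regularized sum. Adding over $g_1$ gives $(e^{\epsilon(\gamma)}-1)\,\theta_\gamma D\sum^{reg}Y_w=0$.
\end{proof}

\subsection{End of proof of Theorem~\ref{th:Trace}}
For $\alpha\in\Phi^+$ put $\kappa(\alpha):=\sum_{k\ge1}(v^k-v^{-k})^2\theta_{k\alpha^\vee}$, and for a set of positive roots put $\kappa(\beta):=\prod_{\alpha\in\beta}\kappa(\alpha)$. Taking the logarithmic derivative of $D_\alpha$ gives, in $\cO/\fm^M$,
\begin{equation}\label{eq:Phase}
 \varrho_\alpha=1-\epsilon(\alpha^\vee)\,\kappa(\alpha)+O(|\epsilon|^2).
\end{equation}

\begin{proposition}\label{pr:Z}
For every $d\in\Lambda/Q$ we have in $\cO/\fm^M$
\[
 \sum_{\eta\in d}Z_\Phi(\eta)\big|_{\epsilon=0}=\sum_{\substack{\beta\subset\Phi_w\\ \beta\text{ a basis}}}[Q:Q_\beta]\;\kappa(\beta).
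\]
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=0$ both sides are $1$. Let $n\ge1$.

\emph{Step 1.} Combine Lemma~\ref{lm:Orth} with~\eqref{eq:Ytilde} and~\eqref{eq:Mobius}. Cancel the last product in~\eqref{eq:Ytilde}, which is a unit independent of $\eta$. In the term with $Z_F$, write $\varrho_\alpha=1+(\varrho_\alpha-1)$ for $\alpha\notin F$. We obtain
\begin{equation}\label{eq:Zero}
 0=\sum_F\ \sum_{S\subset\Phi_w-F}\ \prod_{\alpha\in S}(\varrho_\alpha-1)\cdot
 \sum\nolimits^{reg}\Bigl(\mathbf 1_S(\eta)\,e^{\epsilon(\eta)}Z_F(\eta)\prod_{\substack{\alpha\in\Phi_w\cap F\\ \alpha(\eta)<0}}\varrho_\alpha\Bigr),
\end{equation}
where $\mathbf 1_S$ is the characteristic function of the set on which all roots of $S$ are negative.

\emph{Step 2.} Let $\epsilon$ tend to zero along its ray. By Corollary~\ref{cor:Support}, the regularized sum in~\eqref{eq:Zero} is a finite combination of sums of $e^\epsilon$ over polyhedra in cosets of $Q^F$. It vanishes unless $S$ spans the dual of $Q^F_\R$, and it is $O(|\epsilon|^{-\rk Q^F})$. The product in front of it is $O(|\epsilon|^{|S|})$. So the limit of the $(F,S)$ term is zero unless $S$ restricts to a basis of the dual of $Q^F_\R$. In that case write $\epsilon=\sum_{\alpha\in S}\epsilon_\alpha\alpha$ on $Q^F$; the $\epsilon_\alpha$ are non-zero by the choice of $\epsilon$. Summing the geometric series and using~\eqref{eq:Phase}, we find the limit
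\begin{equation}\label{eq:Limit}
 \frac1{[\Z^S:S(Q^F)]}\;\prod_{\alpha\in S}\Bigl(-\frac{\epsilon(\alpha^\vee)}{\epsilon_\alpha}\,\kappa(\alpha)\Bigr)\sum_{\eta\in d/Q^F}Z_F(\eta)\big|_{\epsilon=0}.
\end{equation}
Here a set of roots $S$ is also viewed as a map $Q\to\Z^S$. For $F=\Phi$ we have $S=\emptyset$, and~\eqref{eq:Limit} is the left side of the proposition.

\emph{Step 3.} Let $F\ne\Phi$. The induction hypothesis holds for every coset of $Q_F$, so
\[
 \sum_{\eta\in d/Q^F}Z_F(\eta)\big|_{\epsilon=0}=\sum_{\beta'}[Q:Q^F\oplus Q_{\beta'}]\;\kappa(\beta'),
\]
where $\beta'$ runs over the bases of $F$ contained in $\Phi_w$. The triples $(F,S,\beta')$ that occur correspond bijectively to pairs consisting of a basis $\beta=\beta'\sqcup S\subset\Phi_w$ of $\Phi$ and a non-empty subset $S\subset\beta$. Let $A_{\beta'}$ be the matrix $(\alpha'(\alpha^\vee))_{\alpha,\alpha'\in\beta'}$. The map $\beta\colon Q^F\oplus Q_{\beta'}\to\Z^\beta$ is block triangular, whence
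\[
 [\Z^\beta:\beta(Q)]\cdot[Q:Q^F\oplus Q_{\beta'}]=[\Z^S:S(Q^F)]\cdot\det A_{\beta'} .
\]
Therefore the terms with $F\ne\Phi$ add up to
\begin{equation}\label{eq:Det}
 \sum_{\beta}\frac{\kappa(\beta)}{[\Z^\beta:\beta(Q)]}\sum_{\emptyset\ne S\subset\beta}\det A_{\beta-S}\prod_{\alpha\in S}\Bigl(-\frac{\epsilon(\alpha^\vee)}{\epsilon_\alpha}\Bigr),
\end{equation}
where now $\epsilon=\sum_{\alpha\in\beta}\epsilon_\alpha\alpha$.

\emph{Step 4.} With the term $S=\emptyset$ added, the inner sum of~\eqref{eq:Det} is the determinant of
\[
 A_\beta-\diag\bigl(\epsilon(\alpha^\vee)/\epsilon_\alpha\bigr).
\]
This matrix kills the non-zero vector $(\epsilon_\alpha)_{\alpha\in\beta}$. So the inner sum equals $-\det A_\beta$, and $\det A_\beta=[\Z^\beta:\beta(Q)]\,[Q:Q_\beta]$. The limit of~\eqref{eq:Zero} is now the required identity.
\end{proof}

To prove Theorem~\ref{th:Trace}, take $M$ so large that $\CT(\theta_{\nu+w^{-1}\mu}\fm^M)=0$ for all $w$. At $\epsilon=0$ we have $Y_w\equiv\sum_FZ_F$. Substitute this into~\eqref{eq:Spectral}. By Corollary~\ref{cor:Support}, the proper flats give a degenerate function and $F=\Phi$ gives a finitely supported one. The theorem follows from Lemma~\ref{lm:FinitePart}, Proposition~\ref{pr:Z}, and the equality $\CT(\theta_{-\gamma}\kappa(\beta))=\kappa_\beta(\gamma)$.\qed

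\section{Hecke operators on the projective line}\label{sect:Hecke}
We return to geometry, with $v^2=\bL$. The aim of this section is to express every Hecke operator occurring in Definition~\ref{def:Conn} through folded walks.

\subsection{Bundles with level structures}
Let $\cB$ be the stack of $G$-bundles on $\P^1$ with an $N^-$-reduction at $0$ and an $N$-reduction at $\infty$. We describe a bundle by its transition function from the chart at $\infty$ to the chart at $0$. Put $U_0:=\hat U_0\cap G[z]$ and $U_\infty:=\hat U_\infty\cap G[z^{-1}]$. Let $\cW$ be the group of Laurent polynomial loops in the normalizer of $T$. It is an extension of $\tilde W$ by $T$, in which $z^\eta$ lies over $t_\eta$. Let $\cW_g$ be its fiber over $g\in\tilde W$.

By the refined Birkhoff decomposition \cite{KP}, for every field $K\supset\kk$ the isomorphism classes in $\cB(K)$ are
\[
 U_0(K)\backslash G(K[z^{\pm1}])/U_\infty(K)=\cW(K).
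\]
The bundle $E_p$ given by $p\in\cW_g$ has the unipotent automorphism group $U_0\cap pU_\infty p^{-1}$, of dimension $\ell(g)$. Thus $\cB$ is stratified by gerbes over the $\cW_g$, and a family of bundles defines a piecewise morphism from its base to $\cW$.

By an \emph{operator} we mean a motivic function on $\cW\times\cW$ whose support meets finitely many $\cW_g\times\cW_{g'}$ for each $g$. Operators compose as correspondences, and they act by pushforward on motivic functions on $\cW_K$ with support of finite type. An operator is determined by its values on the delta functions $\delta_p$, for all $K\supset\kk$ and $p\in\cW(K)$.

For $p_1\in\cW(\kk)$, the operator $H^0_{p_1}$ sends $\delta_p$ to the class of the variety of modifications of $E_p$ at $0$ that multiply the transition function on the left by $\hat U_0p_1\hat U_0$, together with its map to $\cW$. Similarly, $H^\infty_{p_1}$ is defined by multiplication on the right by $\hat U_\infty p_1\hat U_\infty$, and $H^\lambda_x$ by modifications of type $\lambda$ at $x\in\kk^\times$. Operators at different points commute. The operators at $0$, and those at $\infty$, compose according to the product in $\cW$ when the lengths add. Elements of length zero act by translations.

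\subsection{Bernstein operators}
For $p\in\cW_g$ put $\bar\delta_p:=v^{-\ell(g)}\delta_p$ and $\bar H_p:=v^{-\ell(g)}H_p$. Let $s$ be a simple affine reflection whose wall has the root $\alpha$. Lift it to an element $\dot s$ of the corresponding root subgroup $\SL_2$ of the loop group.

\begin{lemma}\label{lm:Simple}
The operator $\bar H^0_{\dot s}$ is invertible, and for $p\in\cW_g(K)$ we have
\begin{align*}
 \bar H^0_{\dot s}\bar\delta_p&=\bar\delta_{\dot sp}+\mathbf 1_{\ell(sg)>\ell(g)}\;v^{-1}\int_{c\in\Gm}\bar\delta_{\alpha^\vee(c)p},\\
 (\bar H^0_{\dot s})^{-1}\bar\delta_p&=\bar\delta_{\dot s^{-1}p}-\mathbf 1_{\ell(sg)<\ell(g)}\;v^{-1}\int_{c\in\Gm}\bar\delta_{\alpha^\vee(c)p}.
\end{align*}
The same formulas hold at $\infty$ with multiplication on the right.
\end{lemma}
\begin{proof}
The modifications are $\dot s\,x(c)\,p$, where $c\in\A^1$ and $x$ is the simple affine root subgroup of $U_0$ attached to $s$. If $\ell(sg)<\ell(g)$, then $p^{-1}x(c)p\in U_\infty$, and we get $\bL\delta_{\dot sp}$. Otherwise the opposite root subgroup $x^-$ satisfies $p^{-1}x^-(c)p\in U_\infty$. The value $c=0$ gives $\delta_{\dot sp}$. For $c\ne0$, a computation in $\SL_2$ gives $\dot s\,x(c)\in x(\A^1)\,\alpha^\vee(\pm c^{\pm1})\,x^-(\A^1)$, which produces the integral. This proves the first formula. Since $\dot s^2=\alpha^\vee(-1)$, direct substitution shows that the second formula defines the inverse.
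\end{proof}

Let $t\in T(\kk[z^{\pm1}])$ have degree $\mu\in\Lambda$. Write $t=t_1t_2^{-1}$, where $t_1$ and $t_2$ have antidominant degrees, and put $\Theta^0_t:=\bar H^0_{t_1}(\bar H^0_{t_2})^{-1}$. This is well defined and multiplicative in $t$. Define $\Theta^\infty_t$ in the same way.

Note that $-v^{-1}[\Gm]=h$. Thus the formulas of Lemma~\ref{lm:Simple} are those for multiplication by $\sT_s^{-1}$ and $\sT_s$ respectively, with $h$ replaced by $-v^{-1}\int_{\Gm}$. Reduced words for $t_1$ and $t_2$ then turn $\Theta_t$ into a word for $\theta_\mu$ given by a walk. The proof of Lemma~\ref{lm:Fold} yields the following statement.

\begin{corollary}\label{cor:MotFold}
Let $t$ and $t'$ have degrees $\mu$ and $\nu$, and let $p\in\cW_g(K)$. Summing over the sets allowed for $g$, we have
\[
 \Theta^0_t\bar\delta_p=\sum_I\prod_{i\in I}(e_iv^{-1})\int_{c\in\Gm^I}\bar\delta_{t\,\dot r_I(c)\,p},\qquad
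 \Theta^\infty_{t'}\bar\delta_p=\sum_J\prod_{j\in J}(-e'_jv^{-1})\int_{c\in\Gm^J}\bar\delta_{p\,\dot r'_J(c)\,t'} .
\]
Here $\dot r_I(c)$ is obtained from $r_I$ by replacing each $r_i$ with $\alpha_i^\vee(c_i)\dot r_i$, where $\alpha_i$ is the root of $H_i$ and $\dot r_i$ is a fixed lift of $r_i$ to its root subgroup $\SL_2$. The element $\dot r'_J(c)$ is defined similarly.
\end{corollary}

\subsection{Moving a singularity to the origin}
\begin{proposition}\label{pr:Central}
For $x\in\kk^\times$ and dominant $\lambda$ we have
\[
 H^\lambda_x=v^{2\rho(\lambda)}\sum_\nu m_\lambda(\nu)\,\Theta^0_{(-z/x)^\nu} .
\]
\end{proposition}
\begin{proof}
Both sides commute with the operators at $\infty$ and their inverses, over any field $K\supset\kk$. By Lemma~\ref{lm:Simple}, these operators produce every $\bar\delta_p$ from $\delta_1$. So it is enough to compare the two sides on $\delta_1$. We do this using Eisenstein series.

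For $t\in T(\kk[z^{\pm1}])$ consider the stack of $B$-bundles with level structures
\[
 \cN_t:=(N[z]\cap U_0)\backslash N[z^{\pm1}]\,t/N[z^{-1}].
\]
It is an iterated vector bundle stack, so its class is a power of $\bL$. Put $\Eis_t:=[\cN_t\to\cW]/[\cN_t]$. Since $\cN_1$ is a point, $\Eis_1=\delta_1$. Suppose that a correspondence $\cN_t\leftarrow\mathcal Y\to\cN_{t'}$ has fibers of constant classes $a$ and $b$ over the two sides. Then $a[\cN_t]=b[\cN_{t'}]$ and $[\mathcal Y\to\cN_{t'}]=b[\cN_{t'}\to\cN_{t'}]$. So the correspondence takes $\Eis_t$ to $a\Eis_{t'}$.

Let $t$ have antidominant degree. By the Iwahori factorization, the modifications defining $H^0_t$ are given by $tu$ with $u\in N[z]\cap U_0$. They form an affine space of dimension $-2\rho(\deg t)$, and the resulting correspondence from $\cN_{t'}$ projects isomorphically onto $\cN_{tt'}$. Hence
\begin{equation}\label{eq:ThetaEis}
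 \Theta^0_t\Eis_{t'}=v^{-2\rho(\deg t)}\Eis_{tt'} .
\end{equation}
By multiplicativity this holds for all $t$.

A modification at $x$ inherits the $B$-reduction. Stratify the modifications of type $\lambda$ by the cocharacter $\nu$ by which the induced $T$-bundle is modified. In the two charts this $T$-modification is given by $(1-z/x)^\nu$ and $(1-x/z)^\nu$, so it multiplies the transition function by $(-z/x)^\nu$. The fibers of the correspondence between $\cN_1$ and $\cN_{(-z/x)^\nu}$ on both sides are fixed intersections of a Schubert cell with a semi-infinite orbit in the affine Grassmannian. Such intersections decompose over $\Z$ into products of copies of $\A^1$ and $\Gm$ \cite{GL,CHS}, so their classes are given by their numbers of points. Macdonald's formula for the Satake transform \cite{Mac} gives $\bL^{\rho(\lambda-\nu)}m_\lambda(\nu)$ for the fiber over $\cN_1$. Thus
\begin{equation}\label{eq:HeckeEis}
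 H^\lambda_x\Eis_1=\sum_\nu\bL^{\rho(\lambda-\nu)}m_\lambda(\nu)\Eis_{(-z/x)^\nu}.
\end{equation}
It remains to compare with~\eqref{eq:ThetaEis}.
\end{proof}

\section{Motivic classes of stacks of \texorpdfstring{$q$}{q}-connections}\label{sect:Proofs}
Throughout this section the local data are generic for $d$. We prove Theorem~\ref{th:Main} and Corollary~\ref{cor:Main}.

\subsection{The motivic class as a trace}
Choosing an $N^-$-reduction at $0$ and an $N$-reduction at $\infty$ that refine the given reductions defines a $T\times T$-torsor $\widetilde{\Conn}_d\to\Conn_d$. A point of it is an object $E$ of $\cB$ with an isomorphism between $E$ and a modification of $\sigma^*E$ of the prescribed types. For $g\in\tilde W$ of degree $d$, let $\Conn_g$ and $\widetilde{\Conn}_g$ be the substacks on which $E$ lies over $\cW_g$. They are of finite type. Put $t_0:=\zeta_0z^{-\mu_0}$ and $t_\infty:=\zeta_\infty^{-1}z^{-\mu_\infty}$, and consider the operator
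\[
 \mathbf H:=H^\infty_{t_\infty}\circ H^0_{t_0}\circ H^{\lambda_1}_{x_1}\circ\dots\circ H^{\lambda_l}_{x_l}\circ\sigma,
\]
where $\sigma$ acts on $\cW$ by $p(z)\mapsto p(qz)$.

\begin{lemma}\label{lm:Diagonal}
The class $(\bL-1)^{2r}[\Conn_g]$ is the class of the restriction of $\mathbf H$ to the diagonal of $\cW_g\times\cW_g$.
\end{lemma}
\begin{proof}
Pull $\widetilde{\Conn}_g$ back along the map $p\mapsto E_p$. This map is a torsor under a unipotent group, so the class is multiplied by $\bL^{\ell(g)}$. The pullback classifies a point $p$, a modification $E'$ of $\sigma^*E_p$, and an isomorphism $E'\simeq E_p$. Such isomorphisms exist exactly when the image of $E'$ in $\cW$ is $p$, and they then form an affine space of dimension $\ell(g)$.
\end{proof}

By Proposition~\ref{pr:Central},
\begin{equation}\label{eq:H}
 \mathbf H=v^{2(\delta+n)}\sum_{\nu_1,\dots,\nu_l}\ \prod_im_{\lambda_i}(\nu_i)\cdot\Theta^\infty_{t_\infty}\Theta^0_t\,\sigma,
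 \qquad t:=t_0\prod_i(-z/x_i)^{\nu_i}.
\end{equation}
Fix weights $\nu_i$ of the $V_{\lambda_i}$. By Corollary~\ref{cor:MotFold}, the restriction of $\Theta^\infty_{t_\infty}\Theta^0_t\sigma$ to the diagonal over $g$ is a sum over the closed galleries $\Gamma=(g,I,J)$ of type $(\sum\nu_i-\mu_0,-\mu_\infty)$. Put $s:=|I|+|J|$. The term of $\Gamma$ is $\wt\Gamma\cdot(\bL-1)^{-s}[V_\Gamma]$, where $V_\Gamma\subset\cW_g\times\Gm^s$ is given by the equation
\begin{equation}\label{eq:Torus}
 t\;\dot r_I(c)\;\sigma(p)\;\dot r'_J(c')\;t_\infty\;p^{-1}=1 .
\end{equation}

\begin{lemma}\label{lm:Torus}
If $\Gamma$ is not elliptic, then $V_\Gamma$ is empty. If $\Gamma$ is elliptic, then $V_\Gamma$ is a disjoint union of $[\Lambda':Q_\Gamma]$ copies of $\Gm^{r+s-n}$.
\end{lemma}
\begin{proof}
Since $\Gamma$ is closed, the left side of~\eqref{eq:Torus} lies in $T$. Identify $\cW_g$ with $T$ by left multiplication on a base point. The left side then becomes a translate of a homomorphism $\psi\colon T\times\Gm^s\to T$.

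Let $\gamma_1,\dots,\gamma_s$ be the roots of $\Gamma$ in the order in which they occur in~\eqref{eq:Torus}. On the $j$-th copy of $\Gm$, the homomorphism $\psi$ is the cocharacter $\pm s_{\gamma_1}\cdots s_{\gamma_{j-1}}\gamma_j^\vee$. These cocharacters are related to the $\gamma_j^\vee$ by a triangular matrix with diagonal entries $\pm1$, so they generate $Q_\Gamma$. On the cocharacters of $T$ the map is $\bar r_I-1$, whose image lies in $Q_\Gamma$. So the image of $\psi$ on cocharacters is $Q_\Gamma$. Let $L\supset T$ be the Levi subgroup whose roots are those in the span of the $\gamma_j$. Then the image of $\psi$ is the torus $T\cap[L,L]$.

Thus~\eqref{eq:Torus} is solvable if and only if its left side is trivial in $L^{ab}$. Write $g=t_\eta\bar g$, so that $\sigma(p)=q^\eta p$. The left side equals
\[
 t\cdot\dot r_I(c)\cdot q^\eta\cdot p\,\dot r'_J(c')\,p^{-1}\cdot\bar g(t_\infty).
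\]
The elements $\dot r_I(c)$ and $p\,\dot r'_J(c')\,p^{-1}$ are loops in $[L,L]$. So the image in $L^{ab}$ is that of the element~\eqref{eq:Generic} with $w=\bar g$. By genericity, it is trivial exactly when $L=G$. In that case $V_\Gamma$ is a translate of the kernel of $\psi$, which is a diagonalizable group of dimension $r+s-n$ with $[\Lambda':Q_\Gamma]$ components.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Main}}\label{sect:ProofMain}
Combining Lemma~\ref{lm:Diagonal}, formula~\eqref{eq:H}, and Lemma~\ref{lm:Torus}, we get
\[
 [\Conn_g]=\frac{v^{2(\delta+n)}}{(\bL-1)^{r+n}}\sum_{\nu_1,\dots,\nu_l}\ \prod_im_{\lambda_i}(\nu_i)\sum_{\Gamma=(g,I,J)}[\Lambda':Q_\Gamma]\wt\Gamma ,
\]
where $\Gamma$ runs over the elliptic closed galleries of type $(\sum\nu_i-\mu_0,-\mu_\infty)$. By Lemma~\ref{lm:Elliptic}(ii), the right side vanishes for all but finitely many $g$ of degree $d$. So only finitely many $\Conn_g$ are non-empty, and $\Conn_d$ is of finite type. Summing over $g$ and applying Corollary~\ref{cor:Weighted}, we obtain
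\[
 [\Conn_d]=\frac{v^{2(\delta+n)}}{(\bL-1)^{r+n}}\sum_\nu m(\nu)\sum_{w,\beta}[\Lambda':Q_\beta]\,[Q:Q_\beta]\;\kappa_\beta(\mu_\infty+w^{-1}\mu_0-w^{-1}\nu).
\]
Since $m$ is $W$-invariant, we may replace $w^{-1}\nu$ by $\nu$. Finally,
\[
 \prod_{\alpha\in\beta}(v^{k_\alpha}-v^{-k_\alpha})^2=\bL^{-n}(\bL-1)^{2n}\prod_{\alpha\in\beta}[k_\alpha]_v^2 .
\]
This gives the stated formula in $\Mot(\kk)[v]$. Both sides lie in the subring $\Mot(\kk)$.\qed

\subsection{Proof of Corollary~\ref{cor:Main}}\label{sect:ProofCor}
Part (i) is read off from the formula.

For (ii), put $\gamma:=\mu_0+\mu_\infty-w_0\sum\lambda_i$. In a non-zero term of Theorem~\ref{th:Main} we have $\gamma-\sum k_\alpha\alpha^\vee\in Q^+$. Since $\beta$ is a basis, every simple coroot occurs in $\sum k_\alpha\alpha^\vee$. So the condition on $\gamma$ is necessary. Assume that it holds. The degree in $\bL$ of a term of the sum is at most
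\[
 \sum_{\alpha\in\beta}(k_\alpha-1)\le\rho\Bigl(\sum_{\alpha\in\beta}k_\alpha\alpha^\vee\Bigr)-n\le\rho(\gamma)-n=\delta .
\]
Equality throughout forces $\beta$ to consist of the simple roots, hence $w=1$, and it forces $\sum k_\alpha\alpha^\vee=\gamma$. There is exactly one such term. As $m(w_0\sum\lambda_i)=1$, its leading coefficient is $[\Lambda':Q]$. The leading term of the E-polynomial of a stack records its dimension and the number of its components of that dimension, which proves (ii).

In (iii), the $m(\nu)$ are nonnegative integers, and $\prod_\alpha[k_\alpha]_v^2$ is the character of a representation of $\SL_2$ with even weights. So the whole sum is such a character, of highest weight $2\delta$ by the proof of (ii).\qed

\section{E-polynomials of stacks of monodromy data}\label{sect:Mon}
In this section we prove Theorem~\ref{th:Mon}. Part (i) is independent of the preceding sections, apart from the fiber calculation in~\eqref{eq:HeckeEis}. We count points over finite fields.

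\subsection{Pairs of Borel reductions}
Let $X$ be an elliptic curve over a field with $\fq$ elements. For an effective divisor $\mathsf D$, let $\mathsf u(\mathsf D)$ be the proportion of units in the ring $H^0(\cO_{\mathsf D})$, with $\mathsf u(0)=1$. We use the formula for the constant term of unramified Borel Eisenstein series, see \cite{Har} and \cite[Prop.~II.1.7]{MW}. In genus one it says the following. For $T$-bundles $P$ and $P'$, consider the $G$-bundles with a $B$-reduction whose $T$-bundle is isomorphic to $P$ and a $B^-$-reduction whose $T$-bundle is isomorphic to $P'$. Their number, weighted by automorphisms, is
\begin{equation}\label{eq:ConstTerm}
 \frac{\fq^{\rho(\deg P'-\deg P)}}{(\fq-1)^r}\sum_{w\in W}\ \sum_{(\mathsf D_\alpha)}\ \prod_{\alpha\in\Phi_w}\mathsf u(\mathsf D_\alpha).
\end{equation}
Here $w$ records the generic relative position of the two reductions, and the effective divisors $\mathsf D_\alpha$, $\alpha\in\Phi_w$, are subject to $P'\simeq w^{-1}(P)(\sum_\alpha\alpha^\vee\mathsf D_\alpha)$.

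The $B$-bundles with $T$-bundle identified with $P$ have total mass $\fq^{-2\rho(\deg P)}$. As in~\eqref{eq:HeckeEis}, each has $\fq^{\rho(\lambda-\nu)}m_\lambda(\nu)$ modifications of type $\lambda$ at a rational point $y$ that change $P$ to $P(\nu y)$. Comparing masses, we see that each $B$-bundle with $T$-bundle $P(\nu y)$ arises in $\fq^{\rho(\lambda+\nu)}m_\lambda(\nu)$ ways. Together with~\eqref{eq:ConstTerm} this gives
\begin{equation}\label{eq:MonCount}
 \#\Mon=\frac{\fq^{\delta+n}}{(\fq-1)^r}\sum_{\nu_1,\dots,\nu_l}\ \prod_im_{\lambda_i}(\nu_i)\sum_{w\in W}\ \sum_{(\mathsf D_\alpha)}\ \prod_{\alpha\in\Phi_w}\mathsf u(\mathsf D_\alpha),
\end{equation}
where the divisors satisfy
\begin{equation}\label{eq:Constraint}
 P_\infty\simeq w^{-1}\Bigl(P_0\bigl(\textstyle\sum_i\nu_iy_i\bigr)\Bigr)\bigl(\textstyle\sum_\alpha\alpha^\vee\mathsf D_\alpha\bigr).
\end{equation}

\begin{lemma}\label{lm:Zeta}
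Let $u_1,u_2$ be the Frobenius eigenvalues of $X$. The sum of $\mathsf u(\mathsf D)$ over a complete linear system of degree $k\ge1$ equals $\Pi a_k/\#X$.
\end{lemma}
\begin{proof}
For a character $\chi$ of $\Pic X$, comparison of Euler products gives
\[
 \sum_{\mathsf D}\mathsf u(\mathsf D)\chi(\mathsf D)y^{\deg\mathsf D}=\frac{L(\chi,y)}{L(\chi,y/\fq)} .
\]
If $\chi$ is non-trivial on $\Pic^0X$, then $L(\chi,y)=1$. So the sum in question depends only on $k$. For trivial $\chi$ the right side is
\[
 \prod_{j=1}^3\frac{1-u_jy}{1-y/u_j}=1+\Pi\sum_{k\ge1}a_ky^k ,
\]
where we used $u_1u_2u_3=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Mon}}
Group the terms of~\eqref{eq:MonCount} by the set $S:=\{\alpha:\mathsf D_\alpha\ne0\}$ and the degrees $k_\alpha:=\deg\mathsf D_\alpha$. Taking degrees in~\eqref{eq:Constraint} gives
\[
 w^{-1}\sum_i\nu_i=\mu_\infty+w^{-1}\mu_0-\sum_{\alpha\in S}k_\alpha\alpha^\vee ,
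\]
so finitely many collections $(\nu_i,w,S,k)$ occur. For each of them, \eqref{eq:Constraint} defines a subvariety of $\prod_{\alpha\in S}\Pic^{k_\alpha}X$.

Consider first the given generic data over $\C$. If $\rk Q_S<n$, the subvariety is empty by genericity. Otherwise it is a fiber of the surjection $X^S\to X\otimes\Lambda'$ given by the coroots. By the Smith normal form, it is a disjoint union of $[\Lambda':Q_S]^2$ copies of $X^{|S|-n}$. Spread out the data and these finitely many descriptions over a finitely generated subring of $\C$.

Over every finite field receiving this subring, Lemma~\ref{lm:Zeta} shows that a collection with $\rk Q_S=n$ contributes to the inner sum of~\eqref{eq:MonCount} the quantity
\[
 [\Lambda':Q_S]^2\,(\#X)^{-n}\,\Pi^{|S|}\prod_{\alpha\in S}a_{k_\alpha}
 =[\Lambda':Q_S]^2\,(1-\fq^{-1})^n\,\Pi^{|S|-n}\prod_{\alpha\in S}a_{k_\alpha}.
\]
Hence $\#\Mon$ is given by the formula of part (i), with $u_1,u_2$ the Frobenius eigenvalues.

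The stack $\Mon$ is stratified by quotients of varieties by general linear groups. The expressions $\Pi$ and $a_k$ are polynomials with integer coefficients in $\fq^{\pm1}$ and $\#X$. After clearing denominators, we therefore have two elements of the Grothendieck ring of varieties whose spreadings out have the same numbers of points over all finite fields. By Katz's theorem \cite[Appendix]{HRV}, such elements have the same E-polynomial. This proves (i).

For (ii), put $u_1=1$ and $u_2=\bL$. Then $\Pi=0$, so only the bases $S=\beta$ remain, and
\[
 \sum_ka_ky^k=\frac{y(1+y)}{(1-y)(1-\bL y)(1-\bL^{-1}y)}=\sum_k[k]_v^2\,y^k .
\]
Since $[\Lambda':Q_\beta]=[\Lambda':Q]\,[Q:Q_\beta]$, the claim follows by comparison with Theorem~\ref{th:Main}.\qed

\end{document}
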